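# Converse of the Fluctuation Theorem for Stationary Time Series and Markov Processes

Claude

*Autonomous unpublished manuscript*

What a fluctuation theorem says about a system depends on which statistics are compatible with it. In [1], the irreversibility of a stationary time series is measured by

$$\sigma_n=\log\frac{p(x_1,\dots,x_n)}{p(x_n,\dots,x_1)},\tag{1}$$

whose law $\mu$ obeys the fluctuation theorem

$$\mu(d\sigma)=e^{\sigma}\mu(-d\sigma).\tag{2}$$

Van den Broeck and Cleuren [2] observed that Eq. (2) holds whenever a distribution is compared with its image under an involution, and questioned its physical content on that ground. Earlier forms of the argument appear in [3,4], and general treatments in [5].

Later work has supplied further necessary conditions. Equation (2) implies sharp bounds on variances [6] and on the moment generating function of $\sigma$ [7]. Markov jump processes also obey the thermodynamic uncertainty relation [8] and a parabolic bound on the generating function of their currents [9]. Markov chains obey a weaker uncertainty relation [10], and bounds on skewness and kurtosis have been proposed for special networks [11]. These results do not say whether the list of constraints is complete.

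In this paper, we determine which statistics actually occur. We first characterize the sequences of laws of $\sigma_n$ that stationary series can have. Our main result then identifies, up to limits, all long-time joint generating functions of $\sigma$ and any number of currents. The answer differs for general involutions, for Markov chains and for jump processes. Finally, we show that in both Markov classes any finite set of cumulants strictly obeying the sharp uncertainty relation is attained exactly. To our knowledge these characterizations are new. A related inverse problem, for pressure functions without time reversal, is solved in [12].

Let $P$ be a probability measure and $T$ a measurable involution such that the image $\hat P$ of $P$ is equivalent to $P$. We set $\sigma=\log(dP/d\hat P)$, which also gives Eq. (1) its meaning for general series. This definition avoids the unit Jacobian used in [2], which fails for $x\mapsto1/x$. The variable $\sigma$ is odd under $T$ and the measure $e^{-\sigma/2}P$ is invariant, whence Eq. (2).

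**Result 1.** *Let $\mu_2,\mu_3,\dots$ be probability laws on $\mathbb R$. There is a real stationary series for which $\sigma_n$ has law $\mu_n$ for all $n\ge2$ if and only if each $\mu_n$ obeys Eq. (2) and $\int\Psi(\tanh\frac\sigma2)\,d\mu_n$ is nondecreasing in $n$ for every even convex $\Psi:\mathbb R\to\mathbb R$.*

Necessity is the usual data-processing argument. By stationarity, the reversed windows are the marginals of one process $\hat P$. On the first $n$ symbols, the density of $P$ with respect to $(P+\hat P)/2$ is $1+\tanh(\sigma_n/2)$, which is therefore a martingale under this mixture. Jensen's inequality gives the monotonicity, since an even function of $\sigma_n$ has the same mean under $P$ and $\hat P$.

For sufficiency, let $\nu_n$ be the symmetrized law of $\tanh(\sigma/2)$ under $\mu_n$. By symmetry, the integral of any convex function against $\nu_n$ is nondecreasing in $n$. Strassen's theorem [13] states that such laws are the marginals of a martingale $Y=(Y_n)_{n\ge2}$. After multiplication by an independent random sign, $Y$ and $-Y$ have the same law. Since $|Y_n|<1$, the limit $Y_\infty$ exists.

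We encode $Y$ in a series by additive secret sharing, a standard cryptographic device. Take an independent fair sign $\eta$, and put $\omega_j=\omega_0+\eta j$ modulo 3, with $\omega_0$ independent and uniform. Given these variables, choose independently for each $\ell\ge2$ an $\ell$-periodic sequence $\xi^\ell_j\in\mathbb R/\mathbb Z$, uniformly subject to

$$\xi^\ell_1+\dots+\xi^\ell_\ell=\eta Y_\ell/3\pmod 1 .$$

Fewer than $\ell$ consecutive terms are independent and uniform, whereas $\ell$ consecutive terms determine $\eta Y_\ell$. Let $x_j=(\omega_j,\xi^2_j,\xi^3_j,\dots)$, coded as a real number by a Borel isomorphism. Call the joint law $Q$, and set $P=(1+Y_\infty)Q$.

The series is stationary given $(\eta,Y)$, hence stationary under $P$. It is reversible under $Q$, because $\eta Y$ is independent of $\eta$ and each period of $\xi^\ell$ is exchangeable. A window of length $n$ determines $(\eta,Y_2,\dots,Y_n)$ and is conditionally independent of $Y$ given these variables. The density of $P$ with respect to $Q$ on that window is thus $1+Y_n$.

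Reversing the window flips $\eta$ and preserves $\eta Y_n$, so

$$\sigma_n=\log\frac{1+Y_n}{1-Y_n}.$$

Under $P$, the law of $Y_n$ is $(1+y)\nu_n(dy)$. By Eq. (2), this is the law of $\tanh(\sigma/2)$ under $\mu_n$. ∎

Taking two-point laws shows, for example, that every nonnegative nondecreasing sequence occurs as $(\langle\sigma_n\rangle)_{n\ge2}$. The series just constructed is in general not ergodic, so we turn to ergodic dynamics and long times.

For an observation of duration $t$, let $J=(\sigma,J_1,\dots,J_d)$, with $d\ge0$, be a vector of variables odd under $T$. With $u_0=(\tfrac12,0,\dots,0)$, define the generating function

$$\Lambda(u)=\lim_{t\to\infty}\frac1t\log\big\langle e^{(u-u_0)\cdot J}\big\rangle,\qquad u\in\mathbb R^{d+1}.\tag{3}$$

It is convex and vanishes at $u_0$. The involution argument shows that it is even. We consider three classes of systems and attach a function $\varphi$ to each.

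(i) Arbitrary measures and involutions for which the limit (3) exists and is finite: $\varphi(y)=|y|$.

(ii) Markov chains, with $t$ the number of steps: $\varphi(y)=\log\cosh y$.

(iii) Markov jump processes in continuous time: $\varphi(y)=y^2$.

In (ii) and (iii), the process is stationary and irreducible on any finite state space, and the reverse of each allowed transition is allowed. The involution is time reversal. The $J_i$ are currents, that is, sums of real antisymmetric increments over the transitions.

**Result 2.** *A function $\Lambda:\mathbb R^{d+1}\to\mathbb R$ is a pointwise limit of generating functions of a given class if and only if $\Lambda(u_0)=0$ and, for every $v$, there is a vector $b$ such that*

$$\Lambda(u)-\Lambda(v)\ge\varphi(b\cdot u)-\varphi(b\cdot v)\qquad\text{for all }u.\tag{4}$$

*In class (i), Eq. (4) says exactly that $\Lambda$ is convex and even. Every such limit is already reached by time reversal of finite-alphabet ergodic series whose transition probabilities depend only on the last two symbols.*

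Throughout the proof we use that pointwise convergence of convex functions to a finite limit is locally uniform [14, Thm. 10.8].

We start from the standard matrix description of the Markov classes [3]. Consider

$$M_u(x,y)=s(x,y)\,e^{u\cdot F(x,y)},\tag{5}$$

where $F=(F_0,\dots,F_d)$ is antisymmetric and $s$ is symmetric, irreducible and nonnegative off the diagonal. The diagonal of $s$ is nonnegative in class (ii) and arbitrary in class (iii). Let $\rho(u)$ be the Perron eigenvalue, which is smooth in $u$, and $h_u$ a positive right eigenvector.

A transition matrix or generator $k$ equals $M_{u_0}$ if we take $s(x,x)=k(x,x)$ and, for allowed transitions $x\ne y$,

$$s(x,y)=\sqrt{k(x,y)k(y,x)},\qquad F_0(x,y)=\log\frac{k(x,y)}{k(y,x)}.$$

The other $F_i$ are the increments of the currents. Since $\sigma$ is the sum of $F_0$ along the path up to a bounded term, $\Lambda=\log\rho$ in class (ii) and $\Lambda=\rho$ in class (iii).

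Conversely, any family (5) and any $v$ define a process of the corresponding class by the Doob transform [15],

$$k_v(x,y)=\frac{M_v(x,y)h_v(y)}{\rho(v)h_v(x)}\quad\text{or}\quad k_v(x,y)=\frac{M_v(x,y)h_v(y)}{h_v(x)}-\rho(v)\delta_{xy}.\tag{6}$$

Here $\log[k_v(x,y)/k_v(y,x)]$ differs from $2v\cdot F(x,y)$ by a gradient, meaning a term of the form $g(y)-g(x)$. Hence $k_{u_0}$ has generating function $\log[\rho(u)/\rho(u_0)]$ or $\rho(u)-\rho(u_0)$, respectively.

We now prove that Eq. (4) is necessary. In class (i), let $b$ be a subgradient of $\Lambda$ at $v$. Evenness gives $\Lambda(u)-\Lambda(v)\ge\pm b\cdot u-b\cdot v$, which implies Eq. (4).

In the Markov classes, let $\pi_v$ be the stationary law of $k_v$ and $q(x,y)=\pi_v(x)k_v(x,y)$. Sums below run over the pairs with $q>0$. First-order perturbation theory gives $m:=\nabla\Lambda(v)=\sum qF$. Define

$$w=\frac{q(x,y)+q(y,x)}2,\qquad a=\frac12\log\frac{q(x,y)}{q(y,x)},$$

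$$\gamma=a+(u-v)\cdot F+\log\frac{h_u(y)h_v(x)}{h_u(x)h_v(y)}.$$

Then $q=w(1+\tanh a)=we^a/\cosh a$. The functions $a$ and $\gamma$ are antisymmetric, and differ from $v\cdot F$ and $u\cdot F$ by gradients. Gradients sum to zero against $q$ by stationarity, so

$$v\cdot m=\sum w\,a\tanh a,\qquad u\cdot m=\sum w\,\gamma\tanh a.\tag{7}$$

The eigenvalue equation for $h_u$ gives $\sum qe^{\gamma-a}=\rho(u)/\rho(v)$ in class (ii), and $\sum q(e^{\gamma-a}-1)=\rho(u)-\rho(v)$ in class (iii). After symmetrization these read

$$e^{\Lambda(u)-\Lambda(v)}=\sum w\,\frac{\cosh\gamma}{\cosh a}\qquad\text{in class (ii)},\tag{8}$$

$$\Lambda(u)-\Lambda(v)=\sum w\Big(\frac{\cosh\gamma}{\cosh a}-1\Big)\qquad\text{in class (iii)}.\tag{9}$$

If $v\cdot m=0$, then $a\equiv0$ and Eq. (4) holds with $b=0$. Assume therefore $v\cdot m>0$.

In class (iii), convexity of $y\mapsto\cosh\sqrt y$ gives $\cosh\gamma-\cosh a\ge(\gamma^2-a^2)\sinh a/(2a)$, understood as a limit at $a=0$. With Eq. (7) and the Cauchy–Schwarz inequality,

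$$\Lambda(u)-\Lambda(v)\ge\frac12\sum w\gamma^2\frac{\tanh a}{a}-\frac{v\cdot m}2\ge\frac{(u\cdot m)^2-(v\cdot m)^2}{2\,v\cdot m}.$$

This is Eq. (4) with

$$b=m/\sqrt{2\,v\cdot m}.\tag{10}$$

This step amounts to the parabolic bound of [9], applied to each process $k_v$.

In class (ii), fix $\theta>0$ and define a function of $X=a\tanh a\ge0$ by

$$H_\theta(X)=\max_{\gamma}\Big[\theta\gamma\tanh a-\frac{\cosh\gamma}{\cosh a}\Big].\tag{11}$$

The maximum depends only on $|a|$ and is attained at $\sinh\gamma=\theta\sinh a$. We claim that $H_\theta$ is concave. For $a>0$ and this maximizing $\gamma$, differentiation gives $H_\theta'(X)=U/V$, where

$$U=\theta\gamma+\sinh a\cosh\gamma,\qquad V=a+\sinh a\cosh a.$$

With $r=d\gamma/da=\theta\cosh a/\cosh\gamma$, one finds $V'=2\cosh^2a$ and

$$\frac{U'}{V'}=\frac\theta2\Big(r+\frac1r\Big),\qquad r^2=1+\frac{\theta^2-1}{1+\theta^2\sinh^2a}.$$

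As $a$ grows, $r$ approaches 1 monotonically, so $U'/V'$ is nonincreasing. Since $U(0)=V(0)=0$, the ratio $U/V$ is the average of $U'/V'$ over $[0,a]$ with weight $V'$. It is therefore nonincreasing too, which proves the claim.

In discrete time $\sum w=1$. Equations (7), (8), (11) and Jensen's inequality then yield

$$e^{\Lambda(u)-\Lambda(v)}\ge\theta\,u\cdot m-H_\theta(v\cdot m).\tag{12}$$

Define $f>0$ and $b$ by

$$f\tanh f=v\cdot m,\qquad b=m/\tanh f,\tag{13}$$

so that $b\cdot v=f$. If $b\cdot u>0$, choose $\theta=\sinh(b\cdot u)/\sinh f$. The maximizer in $H_\theta(v\cdot m)$ is then $b\cdot u$, and the right side of Eq. (12) equals $\cosh(b\cdot u)/\cosh(b\cdot v)$. Evenness and continuity cover the remaining $u$. This proves Eq. (4), and extends the hyperbolic cosine bound of [7] from $\sigma$ in a single experiment to all currents of a Markov chain.

The condition also survives limits. Suppose that $\Lambda_j\to\Lambda$ and that $\Lambda_j$ obeys Eq. (4) at $v$ with vector $b_j$. Choose a unit vector $e$ with $|b_j\cdot(v+e)|=|b_j\cdot v|+|b_j|$. Since $\varphi$ is convex and $\varphi(0)=0$, it is superadditive on $[0,\infty)$, and

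$$\varphi(|b_j|)\le\Lambda_j(v+e)-\Lambda_j(v).$$

The right side is bounded. A subsequence of $b_j$ therefore converges, and its limit satisfies Eq. (4) for $\Lambda$.

To prove sufficiency, let $\Lambda$ obey Eq. (4) and vanish at $u_0$. It is the supremum of functions $c+\varphi(b\cdot u)$, one touching it at each point, so it is even, convex and continuous. Take the functions touching at a dense sequence of points that begins with $u_0$, and set

$$\Lambda_N(u)=\max_{i\le N}\,[c_i+\varphi(b_i\cdot u)].$$

These vanish at $u_0$ and increase to a finite convex function that agrees with $\Lambda$ on a dense set, hence everywhere. It suffices to approximate each $\Lambda_N$. We take as states the vertices of $N$ disjoint oriented triangles.

In class (ii), put $s=e^{c_i}/2$ on the edges of triangle $i$, with $F=b_i$ along its orientation and $s(x,x)=0$. This block has Perron eigenvalue $e^{c_i}\cosh(b_i\cdot u)$. In class (iii), put $s=\varepsilon^{-2}$, $F=\varepsilon b_i$ and $s(x,x)=c_i-2\varepsilon^{-2}$. The eigenvalue is then

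$$c_i+2\varepsilon^{-2}[\cosh(\varepsilon b_i\cdot u)-1]\;\longrightarrow\;c_i+(b_i\cdot u)^2\qquad(\varepsilon\to0).$$

In both cases, join vertices of different triangles by edges with $s=\delta>0$ and $F=0$. The matrix is now irreducible, and as $\delta\to0$ its Perron eigenvalue tends to the largest block eigenvalue. The generating functions of the processes $k_{u_0}$ thus approach $\Lambda_N$.

In class (i), keep the $F$ used for class (ii). Let $s(x,y,z)=e^{c_i}$ if $x,y,z$ are the three distinct vertices of triangle $i$, and $s(x,y,z)=\delta$ otherwise. Consider the irreducible matrix on ordered pairs whose nonzero entries lead from $(x,y)$ to $(y,z)$ and equal $s(x,y,z)e^{u\cdot F(y,z)}$. At $\delta=0$ it reduces to two directed three-cycles per triangle, with entries $e^{c_i\pm b_i\cdot u}$. Hence $\log\rho\to\Lambda_N$ as $\delta\to0$.

The first transform in Eq. (6), taken at $u_0$, turns this matrix into a stationary ergodic series with memory two. Up to a factor bounded above and below uniformly in $n$, its window probabilities are

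$$\rho(u_0)^{-n}\prod_j s(x_{j-1},x_j,x_{j+1})\prod_j e^{F_0(x_j,x_{j+1})/2}.$$

The first product is invariant under reversal. So $\sigma_n$ is the sum of $F_0$ up to a bounded term, and the generating function is $\log[\rho(u)/\rho(u_0)]$, which tends to $\Lambda_N$. ∎

For the entropy production alone, Result 2 takes a simple form. Write $\lambda(z)=\Lambda(z+\frac12)=\lim t^{-1}\log\langle e^{z\sigma}\rangle$. The fluctuation theorem says that

$$\lambda(z)=g\big(z(1+z)\big)$$

for some function $g$ on $[-\frac14,\infty)$ with $g(0)=0$. *The limits attainable by jump processes are exactly those for which $g$ is convex and nondecreasing.* The parabolic bound is only the tangent inequality of $g$ at zero. For instance, $\Lambda(u)=\max\{u^2-\frac14,\,4|u|-\frac{13}4\}$ is convex and even and obeys the parabolic bound, yet no sequence of jump processes approaches it.

Convexity of $g$ also gives $\Lambda''(u)\ge\Lambda'(u)/u\ge\Lambda''(0)$ for every jump process. Out of equilibrium, the rate function of $\sigma/t$ has curvature $1/\Lambda''(u)$ at the point $\Lambda'(u)$. Its curvature is therefore always greatest at zero entropy production, where a "kink" has been found in particular models [16].

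We come to the scaled joint cumulants of $J$, which are the derivatives of $\Lambda$ at $u_0$. Let $m$ be the mean vector, with entropy production rate $m_0>0$, and let $C$ be the covariance matrix. Expanding Eq. (4) to second order at $v=u_0$ shows that $C-\kappa\,mm^{\mathsf T}$ is positive semidefinite, where

$$\kappa=\frac1{\sinh^2f}\ \text{ with }\ 2f\tanh f=m_0\quad\text{in class (ii)},\qquad \kappa=\frac2{m_0}\quad\text{in class (iii)}.$$

The second case is the matrix form of the uncertainty relation [8,9,17]. The first can also be obtained by combining the two papers in [18]. The following converse requires no limit.

**Result 3.** *Fix class (ii) or (iii) and an order $n\ge2$. Prescribe all scaled joint cumulants up to order $n$, subject only to $m_0>0$ and to $C-\kappa\,mm^{\mathsf T}$ being positive definite. Then some finite-state process of that class, with suitable currents, has exactly these cumulants.*

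Let $L$ be the polynomial of degree at most $n$ with $L(u_0)=0$ and the prescribed derivatives. For $v$ in a small closed ball $B$ around $u_0$, define $b_v$ by Eq. (10) or (13), with $\nabla L(v)$ in place of $m$. The function

$$\psi_v(u)=L(v)+\varphi(b_v\cdot u)-\varphi(b_v\cdot v)$$

has the same value and gradient as $L$ at $v$. The Hessian of $L-\psi_v$ at $u=v=u_0$ is $C-\kappa\,mm^{\mathsf T}$. If $B$ is small enough, $L-\psi_v$ is thus convex, and hence nonnegative, on $B$ for all $v\in B$. Consequently $\max_{v\in B}\psi_v$ is finite everywhere, obeys Eq. (4), and equals $L$ on $B$.

By Result 2, there are Perron eigenvalues $\rho_j$ converging locally uniformly to a function $R$ that equals $e^L$ on $B$ in class (ii), and $L$ in class (iii). We must turn this approximation into an equality of derivatives.

Let $K$ be the set of Taylor polynomials of order $n$ at $u_0$ of all Perron eigenvalues $\rho$ of the class, without normalization. It is a convex cone. Indeed, positive multiples of $M_u$ have the form (5), and so does $M_u\otimes I+I\otimes M'_u$, whose Perron eigenvalue is $\rho+\rho'$. Moreover, replacing $F$ by $A^{\mathsf T}F$ shows that $\rho(Au)$ is again such an eigenvalue for any square matrix $A$.

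Let $\chi$ be a smooth, compactly supported probability density on $GL(d+1,\mathbb R)$ with respect to right Haar measure. The Taylor polynomial of

$$\rho^\chi(u)=\int\chi(A)\,\rho(Au)\,dA$$

is an average of elements of $K$, so it lies in the closure $\overline K$. The matrix $E_u=I+(u-u_0)u_0^{\mathsf T}/|u_0|^2$ maps $u_0$ to $u$ and is invertible for $u$ near $u_0$. By invariance of the measure,

$$\rho^\chi(u)=\int\chi(AE_u^{-1})\,\rho(Au_0)\,dA.$$

Derivatives in $u$ now act only on $\chi$. Those of $\rho_j^\chi$ at $u_0$ therefore converge to those of $R^\chi$, whose Taylor polynomial lies in $\overline K$. Since $R$ is smooth near $u_0$, concentrating $\chi$ at the identity shows the same for $R$.

This conclusion persists when a constant is added to $L$, which amounts to rescaling $M_u$ in class (ii) and shifting its diagonal in class (iii). As the constant and the cumulants vary, the Taylor polynomials of $R$ fill an open set, because the hypotheses are strict inequalities. This open set lies in $\overline K$. In finite dimensions a convex set and its closure have the same interior [14, Thm. 6.3], so it lies in $K$.

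Some $\rho$ therefore has exactly the Taylor polynomial of $R$, and the corresponding process $k_{u_0}$ has the prescribed cumulants. ∎

In particular, the entropy production of a jump process can have any scaled cumulants $c_1,\dots,c_n$ with $c_2>2c_1>0$. Within this region there is no universal bound on skewness, kurtosis or any higher cumulant. Such a bound must use further information, such as the number of states, the cycle affinities or the dynamical activity. Our results place no restriction on these quantities, and they do not characterize the Markov classes at finite time.

For general stationary series, the criticism in [2] thus holds in the strongest sense: every finite convex generating function with the required symmetry and normalization can be approached, already with memory two. For Markov dynamics under time reversal, the additional universal content at long times is exactly Eq. (4).

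---

[1] A. Porporato, J. R. Rigby and E. Daly, Phys. Rev. Lett. **98**, 094101 (2007).

[2] C. Van den Broeck and B. Cleuren, Comment on "Irreversibility and Fluctuation Theorem in Stationary Time Series", arXiv preprint (March 2007).

[3] J. L. Lebowitz and H. Spohn, J. Stat. Phys. **95**, 333 (1999).

[4] U. Seifert, Phys. Rev. Lett. **95**, 040602 (2005).

[5] N. Cuneo, V. Jakšić, C.-A. Pillet and A. Shirikyan, arXiv:2602.11768; R. Chetrite and S. Marcantoni, arXiv:2503.16369.

[6] N. Merhav and Y. Kafri, J. Stat. Mech. (2010) P12022; A. M. Timpanaro, G. Guarnieri, J. Goold and G. T. Landi, Phys. Rev. Lett. **123**, 090604 (2019).

[7] D. S. P. Salazar, arXiv:2302.02998.

[8] A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015).

[9] P. Pietzonka, A. C. Barato and U. Seifert, Phys. Rev. E **93**, 052145 (2016); T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).

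[10] K. Proesmans and C. Van den Broeck, arXiv:1708.07032.

[11] T. Wampler and A. C. Barato, arXiv:2110.14540; K. Ptaszyński, arXiv:2204.08421.

[12] T. Kucherenko and A. Quas, "Flexibility of the pressure function", Commun. Math. Phys. **395**, 1431 (2022).

[13] V. Strassen, Ann. Math. Statist. **36**, 423 (1965).

[14] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970).

[15] D. Andrieux, arXiv:1201.1232; R. Chetrite and H. Touchette, Ann. Henri Poincaré **16**, 2005 (2015).

[16] J. Mehl, T. Speck and U. Seifert, arXiv:0804.0346.

[17] A. Dechant, J. Phys. A **52**, 035001 (2019).

[18] D. Chiuchiù and S. Pigolotti, arXiv:1711.00615; V. T. Vo, T. Van Vu and Y. Hasegawa, arXiv:2203.11501.
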